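\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\epsilon}
\newcommand{\tb}{\tilde\beta}

\title{A Short Proof of the Validity of Residual Bootstrap\\ after Lasso+mLS and Lasso+Ridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Yu (2013) proved that, in sparse high-dimensional linear regression, the residual bootstrap is consistent in the Mallows metric when the Lasso is followed by a modified Least Squares (mLS) or Ridge refit. We give a short, self-contained proof of this result and of its version for general selection rules. First, one operator inequality compares both refits with oracle least squares, on the data and on the resample. Second, one explicit coupling bounds the Mallows distance, with no limit theorem for quantile processes. Third, the data and the resample are shown to fall in one fixed region on which the Lasso selects the true model. Beyond elementary inequalities, the only probabilistic tools are Chernoff's bound and Hoeffding's lemma. The proof also removes the original condition on the rows of the design and allows subgaussian errors.
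\end{abstract}

\section{Introduction}

We work with the linear model
\[
Y=X\beta+\eps ,
\]
in which $X\in\R^{n\times p}$ is deterministic, the errors $\eps_1,\dots,\eps_n$ are i.i.d.\ and centered, and $\beta$ has a support $S$ of size $s$, with $1\le s<n$. All of $X$, $\beta$, $p$ and $s$ may change with $n$, and $p$ may be much larger than $n$.

A common way to estimate $\beta$ is to select predictors with the Lasso \cite{Tib},
\begin{equation}\label{eq:lasso}
\hat\beta(y)\in\mathop{\rm argmin}_{b\in\R^p}\ \{\|y-Xb\|^2+\lambda_n\|b\|_1\},
\end{equation}
and then to refit their coefficients. Liu and Yu \cite{LY} studied two such estimators, Lasso+mLS and Lasso+Ridge. Their main result says that the residual bootstrap reproduces the joint law of all $p$ coordinates in the Mallows metric, provided that $s^2/n\to0$ and that wrong models are selected with exponentially small probability. It is stated for a general selection rule in their Theorem 4 and for the Lasso in their Corollary 3.

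The proof in \cite{LY} has many parts. It needs mean squared error bounds and asymptotic normality for the estimator, a long argument that the resampled errors are conditionally subgaussian, and a second mean squared error bound on the resample. It also imports the selection theorem of \cite{ZY}, several properties of the Mallows metric from \cite{BF}, a limit theorem for the Mallows distance between a Gaussian law and its empirical law \cite{dB}, and an integral expansion from \cite{BvZ}. The bootstrap argument is written out for mLS only.

We know of no other proof of this theorem, although there is much related work. Liu, Xu and Li \cite{LXL} extend selection consistency on the resample to weakly sparse models. They again verify a bootstrap version of each hypothesis, and they keep the condition of \cite{LY} on the rows of the design. Lopes \cite{Lopes} bounds the Mallows error of the residual bootstrap for Ridge contrasts, with no selection step. Edgeworth expansions give second-order results for a fixed number of contrasts in \cite{CL,DCL}. Gaussian approximation over convex sets is used in \cite{CD} for the Lasso in generalized linear models, under stronger sparsity.

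{\bf This note} proves both statements of \cite{LY} in full, with the following simplifications.
\begin{enumerate}
\item Every refit is a linear map of the response. Two operator norms therefore control its distance from oracle least squares (Lemma \ref{lem:refit}). This replaces all the mean squared error calculations and treats mLS and Ridge together.
\item We resample the residuals according to the ranks of the true errors. For this coupling, the variance of a binomial variable gives exactly the accuracy that $s^2/n\to0$ requires. The results of \cite{dB,BvZ} are not needed, and only the definition of the Mallows metric is used.
\item We regard the resample as a perturbation of the \emph{true} mean $X\beta$. One deterministic condition (Lemma \ref{lem:region}) then gives correct selection on both samples, and no hypothesis has to be rechecked for the estimated coefficients. The residuals are at most $\log n$ with high probability, so Hoeffding's lemma replaces the subgaussian analysis. Asymptotic normality and the condition on the rows both drop out.
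\end{enumerate}

Several ingredients are classical, and we claim only their arrangement. Coupling the errors one coordinate at a time is the method of Bickel and Freedman \cite{BF,Fr}, which \cite{LY} also follows. Inequality \eqref{eq:ebr} is due to Ebralidze \cite{Eb}, and its application to empirical measures is in Bobkov and Ledoux \cite[Chapter 7]{BL}. Lopes \cite{Lopes} already used moment bounds from \cite{BL} for the residual bootstrap. The candidate solution in Lemma \ref{lem:region} is the usual one of \cite{Fuchs,ZY,Wain}. We prove what we use from these sources.

{\bf Notation} We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|Z\|_{L^q}=(E\|Z\|^q)^{1/q}$. The columns of $X$ are $X_j$, and $X_K$ collects those with $j\in K$. Put $C_{11}=X_S^TX_S/n$ and $C_{21}=X_{S^c}^TX_S/n$. A star marks bootstrap objects: $P^*$, $E^*$ and $\|\cdot\|_{L^q_*}$ are conditional on the data.

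Section 2 states the result for a general selection rule and Section 3 specializes it to the Lasso. Section 4 concludes. All proofs are in the Appendix.

\section{Residual Bootstrap after Model Selection}

\subsection{Definitions and Assumptions}

For $K\subset\{1,\dots,p\}$, let $X_K=\sum_k\rho_ka_kb_k^T$ be a singular value decomposition with all $\rho_k>0$. The refit on $K$ is the $p\times n$ matrix $L_K$ whose rows outside $K$ vanish and whose rows in $K$ form
\[
\sum_k\varphi(\rho_k)\,b_ka_k^T,\qquad
\varphi(\rho)=
\begin{cases}
\rho^{-1}\,\I\{\rho\ge\sqrt n\,\tau_n\}&\text{for mLS},\\
\rho/(\rho^2+\mu_n)&\text{for Ridge}.
\end{cases}
\]
Given a measurable selection rule $y\mapsto\hat S(y)$, the estimator Select+mLS or Select+Ridge of \cite{LY} is
\[
\tb(y)=L_{\hat S(y)}\,y .
\]
We abbreviate $\hat S=\hat S(Y)$ and $\tb=\tb(Y)$.

Let $r$ be the residual vector $Y-X\tb$, centered at the mean of its entries. Draw $\eps_1^*,\dots,\eps_n^*$ independently and uniformly from $r_1,\dots,r_n$, and set
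\[
Y^*=X\tb+\eps^*,\qquad \hat S^*=\hat S(Y^*),\qquad \tb^*=\tb(Y^*).
\]
Let $G_n$ be the law of $\sqrt n(\tb-\beta)$, and let $G_n^*$ be the law of $\sqrt n(\tb^*-\tb)$ under $P^*$.

\begin{definition}
The Mallows distance $d(G,G')$ between two laws on $\R^p$ is the infimum of $\|Z-Z'\|_{L^2}$ over all couplings of $Z\sim G$ and $Z'\sim G'$.
\end{definition}

The assumptions carry the same letters as in \cite{LY}. No constant depends on $n$.

\begin{description}
\item[\rm\em Assumption (a):] the errors have a fixed distribution function $F$ with mean zero, and $Ee^{t\eps_1}\le e^{\sigma^2t^2/2}$ for all real $t$.
\item[\rm\em Assumption (b):] each column $X_j$ has entries summing to zero, and $\|X_j\|^2=n$.
\item[\rm\em Assumption (c):] the eigenvalues of $C_{11}$ are at least $\Lambda>0$.
\item[\rm\em Assumption (d):] $s=O(n^{c_1})$ and $p=O(e^{n^{c_2}})$, where $0\le c_1<1$ and $0<c_2<1-c_1$.
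\item[\rm\em Assumption (dd):] $s^2/n\to0$.
\item[\rm\em Assumption (e):] $\tau_n\propto1/n$, $\mu_n=O(1/n)$ and $1/\mu_n=O(e^{n^{c_2}/4})$.
\item[\rm\em Assumption (f):] $P(\hat S\ne S)=o(e^{-n^{c_2}})$ and $P^*(\hat S^*\ne\hat S)=o_p(e^{-n^{c_2}})$.
\item[\rm\em Assumption (g):] $\|X\beta\|^2/n=O(n)$.
\end{description}

Assumption (a) includes the $N(0,\sigma^2)$ errors of \cite{LY}. Assumption (e) includes their choice $\mu_n\propto1/n$ and the wider range given in their footnote. We do not impose their assumption (h), which is $\max_i\sum_{j\in S}x_{ij}^2=o(\sqrt n)$.

Oracle least squares is the $p\times n$ matrix $A$ obtained by taking $K=S$ and $\varphi(\rho)=1/\rho$ above. Its rows in $S$ form $(X_S^TX_S)^{-1}X_S^T$, and $H=XA$ is the orthogonal projection onto the column span of $X_S$. By (c),
\begin{equation}\label{eq:A}
\|A\|\le(n\Lambda)^{-1/2},\qquad \|A\|_F^2\le \frac{s}{n\Lambda},\qquad AXb=b\ \text{ if $b$ is supported in $S$}.
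\end{equation}

\subsection{Validity of Residual Bootstrap after Select+mLS and Select+Ridge}

\begin{theorem}\label{thm:main}
Under assumptions (a)--(g) and (dd), both Select+mLS and Select+Ridge satisfy
\[
d(G_n,G_n^*)=O_p\big((s^2/n)^{1/4}\big).
\]
In particular, $d(G_n,G_n^*)\to_p0$.
\end{theorem}

This contains Theorem 4 of \cite{LY}. The proof is in Appendix \ref{app:tech}.

\begin{remark}
The rule $\hat S(\cdot)$ may use independent auxiliary randomness, drawn afresh at each call, as stability selection does. The proof is unchanged.
\end{remark}

\begin{remark}
We do not claim that the exponent $1/4$ is sharp. For Gaussian errors, the results of \cite{dB,BvZ} give a smaller bound than \eqref{eq:W} below. That extra precision is not needed under (dd).
\end{remark}

\section{Residual Bootstrap after Lasso+mLS and Lasso+Ridge}

From now on $\hat S(y)$ is the support of a solution of \eqref{eq:lasso}, with the same $\lambda_n$ for the data and the resample. Write $z={\rm sign}(\beta_S)$. The remaining conditions are those of \cite{LY}, which come from \cite{ZY}.

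\begin{definition}[Irrepresentable condition]
For some constant $\eta>0$,
\begin{equation}\label{eq:IC}
\|C_{21}C_{11}^{-1}z\|_\infty\le1-\eta .
\end{equation}
\end{definition}

\begin{description}
\item[\rm\em Assumption (i):] $\min_{j\in S}|\beta_j|\ge Mn^{(c_3-1)/2}$, where $M>0$ and $c_1+c_2<c_3\le1$.
\item[\rm\em Assumption (j):] $\lambda_n\propto n^{(1+c_4)/2}$, where $c_2<c_4<c_3-c_1$.
\end{description}

\begin{lemma}\label{lem:f}
Under (a)--(e), (g), (i), (j) and \eqref{eq:IC}, the Lasso satisfies assumption (f).
\end{lemma}

Lemma \ref{lem:f} and Theorem \ref{thm:main} together give the following result, which contains Corollary 3 of \cite{LY}.

\begin{corollary}\label{cor:main}
Under (a)--(e), (dd), (g), (i), (j) and \eqref{eq:IC}, both Lasso+mLS and Lasso+Ridge satisfy $d(G_n,G_n^*)\to_p0$.
\end{corollary}

\section{Conclusion}

The validity of the residual bootstrap after selection and refitting rests on three facts. Both estimators are within $O(1/n)$ of oracle least squares in $L^2$, on the $\sqrt n$ scale. A resampled error can be coupled to a fresh error at a mean squared cost of $O_p(n^{-1/2})$, and this cost is paid $s$ times. Finally, the gap $c_4>c_2$ in the Lasso penalty absorbs a logarithmic bound on the residuals. None of these facts needs Gaussian errors or a bound on the rows of the design.

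\appendix

\section{Model Selection by the Lasso}\label{app:lasso}

Let $A_j^T$ be the $j$-th row of $A$, and define
\[
v_j=\begin{cases}\sqrt{n\Lambda}\,A_j,& j\in S,\\ (I-H)X_j/\sqrt n,& j\notin S,\end{cases}
\qquad N(\xi)=\max_{1\le j\le p}|v_j^T\xi|,\qquad t_n=\frac{\eta\lambda_n}{4\sqrt n}\propto n^{c_4/2}.
\]
By (b) and \eqref{eq:A}, $\|v_j\|\le1$. Also $AH=A$ and $(I-H)H=0$. Hence the seminorm $N$ satisfies
\begin{equation}\label{eq:N}
N(\xi)\le\|\xi\|,\qquad N(H\xi)\le N(\xi).
\end{equation}

\begin{lemma}\label{lem:region}
Assume (b)--(d), (i), (j) and \eqref{eq:IC}. For all large $n$ and every $y\in\R^n$, the inequality $N(y-X\beta)\le t_n$ implies $\hat S(y)=S$.
\end{lemma}

\begin{proof}
Put $\xi=y-X\beta$. Define $u$ by $u_{S^c}=0$ and
\[
u_S=\beta_S+(A\xi)_S-\frac{\lambda_n}{2n}C_{11}^{-1}z .
\]
For $j\in S$,
\[
|u_j-\beta_j|\le\frac{t_n}{\sqrt{n\Lambda}}+\frac{\lambda_n\sqrt s}{2n\Lambda}=O(n^{(c_1+c_4-1)/2})=o(n^{(c_3-1)/2}),
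\]
so (i) gives ${\rm sign}(u_S)=z$ for large $n$. Let $g=2X^T(y-Xu)/\lambda_n$. Since
\[
y-Xu=(I-H)\xi+\frac{\lambda_n}{2n}X_SC_{11}^{-1}z,
\]
we have $g_S=z$, and $|g_j|\le2\sqrt n\,t_n/\lambda_n+1-\eta=1-\eta/2$ for $j\notin S$. In particular $g^Tu=\|u\|_1$. Expanding the square shows that the objective in \eqref{eq:lasso} at $b$, minus its value at $u$, equals
\[
\|X(b-u)\|^2+\lambda_n(\|b\|_1-g^Tb).
\]
Both terms are nonnegative. If both vanish, then $b_{S^c}=0$ and $X_S(b_S-u_S)=0$, so $b=u$ by (c). Thus $u$ is the only solution, and its support is $S$.
\end{proof}

\section{Technical details}\label{app:tech}

We use one standard tail bound. Suppose that $\xi_1,\dots,\xi_n$ are independent with $Ee^{t\xi_i}\le e^{B^2t^2/2}$ for all real $t$, and that $q_1,\dots,q_m\in\R^n$ have norm at most $1$. Chernoff's bound and a union bound give
\begin{equation}\label{eq:tail}
P\Big(\max_{j\le m}|q_j^T\xi|\ge t\Big)\le2m\,e^{-t^2/(2B^2)},\qquad t\ge0.
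\end{equation}
This applies to $\eps$ with $B=\sigma$. By Hoeffding's lemma \cite{Hoe}, it also applies to independent centered variables with values in $[-B,B]$. Assumption (a) further gives $E\eps_1^2\le\sigma^2$ and $E\eps_1^4<\infty$. Therefore $\|\eps\|_{L^4}=O(\sqrt n)$ and, by (g), $\|Y\|_{L^4}=O(n)$.

\begin{lemma}\label{lem:refit}
Assume (c) and (e). There are numbers $\delta_n=O(n^{-5/2})$ and $\kappa_n=O(e^{n^{c_2}/8})$ such that, for every $y\in\R^n$,
\begin{equation}\label{eq:point}
\|\tb(y)-Ay\|\le\big(\delta_n+\kappa_n\I\{\hat S(y)\ne S\}\big)\|y\| .
\end{equation}
Consequently, for a random vector $y$ with any law,
\begin{equation}\label{eq:L2}
\|\tb(y)-Ay\|_{L^2}\le\big(\delta_n+\kappa_nP(\hat S(y)\ne S)^{1/4}\big)\|y\|_{L^4}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta_n=\|L_S-A\|$ and $\kappa_n=\max_K\|L_K-A\|$. Then \eqref{eq:point} is immediate, and H\"older's inequality gives \eqref{eq:L2}.

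For every $K$, $\|L_K\|\le\sup\varphi$. This is at most $1/(\sqrt n\,\tau_n)$ for mLS and $1/(2\sqrt{\mu_n})$ for Ridge, which bounds $\kappa_n$. The singular values $\rho$ of $X_S$ are at least $\sqrt{n\Lambda}$. For such $\rho$, the difference $|\varphi(\rho)-1/\rho|$ is zero for mLS once $\tau_n^2\le\Lambda$. For Ridge it is at most $\mu_n/\rho^3=O(n^{-5/2})$. This bounds $\delta_n$.
\end{proof}

\begin{lemma}\label{lem:res}
Assume (a)--(c), (e), (g) and $P(\hat S=S)\to1$. Let $\Pi$ be the orthogonal projection onto the span of the all-ones vector and the columns of $X_S$. Then $w=X(\tb-AY)$ satisfies
\[
Y^*=X\beta+H\eps+w+\eps^*,\qquad r=(I-\Pi)\eps-w,\qquad\|w\|=o_p(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:A}, $X\tb=X\beta+H\eps+w$, which is the first identity. Let $J$ be the projection onto the constant vectors. By (b), $JX=0$, so $\Pi=J+H$ and
\[
r=(I-J)\big(\eps-X(\tb-\beta)\big)=(I-J)\eps-H\eps-w .
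\]
On $\{\hat S=S\}$ the vector $\tb-AY$ is supported in $S$. Since $\|X_S\|\le\sqrt{ns}$, \eqref{eq:point} gives $\|w\|\le\sqrt{ns}\,\delta_n\|Y\|=O_p(\sqrt s/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event $\{\hat S=S\}$, whose probability tends to one.

\medskip\noindent
(1) {\em The coupling.} Given the data, choose a permutation $\pi$ with $\eps_{\pi(1)}\le\dots\le\eps_{\pi(n)}$. Take new independent uniform variables $U_1,\dots,U_n$ on $(0,1)$, and put
\[
\eps_i^*=r_{\pi(\lceil nU_i\rceil)},\qquad \eps_i'=F^{-1}(U_i),\qquad Y'=X\beta+\eps',
\]
where $F^{-1}(u)=\inf\{x:F(x)\ge u\}$. Under $P^*$, the vector $\eps^*$ is a bootstrap sample and $Y'$ has the law of $Y$. So $\sqrt n(\tb(Y')-\beta)$ and $\sqrt n(\tb^*-\tb)$ form a coupling of $G_n$ and $G_n^*$. By \eqref{eq:A}, $AY'=\beta+A\eps'$ and $AY^*=\tb+A\eps^*$. Hence
\begin{equation}\label{eq:split}
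d(G_n,G_n^*)\le\sqrt n\,\|\tb(Y')-AY'\|_{L^2_*}+\sqrt n\,\|\tb(Y^*)-AY^*\|_{L^2_*}+\sqrt n\,\|A(\eps'-\eps^*)\|_{L^2_*}.
\end{equation}

\medskip\noindent
(2) {\em The first two terms.} We have $\|Y'\|_{L^4_*}=\|Y\|_{L^4}=O(n)$. Since $\|\eps^*\|\le\sqrt n\,\|r\|$, Lemma \ref{lem:res} gives
\[
\|Y^*\|_{L^4_*}\le\|X\beta\|+(1+\sqrt n)(\|\eps\|+\|w\|)=O_p(n).
\]
Apply \eqref{eq:L2} under $P^*$ to $Y'$ and to $Y^*$. By (f), each of the first two terms in \eqref{eq:split} is
\[
\sqrt n\,\big(O(n^{-5/2})+o_p(e^{-n^{c_2}/8})\big)\,O_p(n)=O_p(1/n).
\]

\medskip\noindent
(3) {\em The third term.} Under $P^*$ the differences $\eps_i'-\eps_i^*$ are i.i.d.\ and centered. The third term therefore equals $\sqrt n\,\|A\|_F\,\Delta\le\sqrt{s/\Lambda}\,\Delta$, where $\Delta=\|\eps_1'-\eps_1^*\|_{L^2_*}$. Let $F_n$ be the empirical distribution function of $\eps$, so that $F_n^{-1}(u)=\eps_{\pi(\lceil nu\rceil)}$. Inserting $F_n^{-1}(U_1)$ between $\eps_1^*$ and $\eps_1'$ gives
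\[
\Delta\le\frac{\|r-\eps\|}{\sqrt n}+W,\qquad W^2=\int_0^1\big(F_n^{-1}(u)-F^{-1}(u)\big)^2du .
\]
Since $E\|\Pi\eps\|^2\le(s+1)\sigma^2$, Lemma \ref{lem:res} gives $\|r-\eps\|=O_p(\sqrt s)$.

To bound $W$, note that $(b-a)^2\le4\int_a^b|x|\,dx$ for $a\le b$, because among intervals of a given length the integral is smallest for the one centered at zero. For fixed $x$, exactly one of $F_n^{-1}(u)\le x$ and $F^{-1}(u)\le x$ holds on a set of $u$ of measure $|F_n(x)-F(x)|$. Fubini's theorem yields
\begin{equation}\label{eq:ebr}
W^2\le4\int_{\R}|x|\,|F_n(x)-F(x)|\,dx .
\end{equation}
Now $F_n(x)$ has mean $F(x)$ and variance $F(x)(1-F(x))/n$. By \eqref{eq:tail}, this variance is at most $2e^{-x^2/(2\sigma^2)}/n$. Thus
\begin{equation}\label{eq:W}
EW^2\le4\sqrt{2/n}\int_{\R}|x|\,e^{-x^2/(4\sigma^2)}dx=O(n^{-1/2}).
\end{equation}

Substituting these bounds into \eqref{eq:split}, we obtain
\[
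d(G_n,G_n^*)=O_p\Big(\frac1n+\frac{s}{\sqrt n}+\frac{\sqrt s}{n^{1/4}}\Big),
\]
which is $O_p((s^2/n)^{1/4})$ by (dd).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:f}]
Let $n$ be large. By Lemma \ref{lem:region}, \eqref{eq:tail}, (d) and $c_4>c_2$,
\[
P(\hat S\ne S)\le P\big(N(\eps)>t_n/3\big)\le2p\,e^{-t_n^2/(18\sigma^2)}=o(e^{-n^{c_2}}).
\]
This is the first half of (f), and it allows us to use Lemma \ref{lem:res}. The rows of the projection $I-\Pi$ have norm at most $1$, so \eqref{eq:tail} gives
\[
P\big(\|(I-\Pi)\eps\|_\infty>\log n-1\big)\le2n\,e^{-(\log n-1)^2/(2\sigma^2)}\to0 .
\]
Therefore, with probability tending to one,
\[
N(\eps)\le t_n/3,\qquad \|w\|\le1\le t_n/3,\qquad \|r\|_\infty\le\log n .
\]
On this event $\hat S=S$, and Lemma \ref{lem:res} and \eqref{eq:N} give
\[
N(Y^*-X\beta)\le N(\eps)+\|w\|+N(\eps^*)\le2t_n/3+N(\eps^*).
\]
Under $P^*$ the $\eps_i^*$ are independent, centered and bounded by $\log n$. Using Lemma \ref{lem:region} again, and \eqref{eq:tail} with $B=\log n$, we conclude that on this event
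\[
P^*(\hat S^*\ne\hat S)\le P^*\big(N(\eps^*)>t_n/3\big)\le2p\,e^{-t_n^2/(18\log^2n)}=o(e^{-n^{c_2}}).\qedhere
\]
\end{proof}

\end{document}
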